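\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\tcbset{statement/.style={enhanced,breakable,sharp corners,
  colback=white,colframe=black,boxrule=0.4pt}}
\tcolorboxenvironment{theorem}{statement}
\tcolorboxenvironment{lemma}{statement}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cubes in dense subsets of cubes, by translation]
{Metric copies of cubes in dense subsets of cubes:\\ a short proof by translation}
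\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\in\mathbb N$ and $0<\delta<1$. Karamanlis and Kravaris bounded, from above
and from below, the dimension $N$ at which density $\delta$ forces a subset of the
Hamming cube $Q_N$ to contain a metric copy of $Q_k$. Their theorem treats
$(1+\varepsilon)$-distorted copies, undistorted copies, and undistorted copies of
bounded rescaling. We give a short, self-contained proof of all six bounds. The
upper bounds come from averaging over translations of $Q_N$, and both nontrivial
lower bounds come from one deletion argument. In the $(1+\varepsilon)$-distorted
case the proof improves $N=O(\varepsilon^{-2}k^3\log(1/\delta))$ to
$N=O(\varepsilon^{-2}k^2(k+\log(1/\delta)))$.

As a supplement, we show that dimension $(k+24)2^k\log(2/\delta)$ suffices for an
undistorted copy, which confirms a conjecture of the same authors.
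\end{abstract}

\maketitle

\section{\textbf{Introduction}}\label{sec:intro}

Several \textit{density theorems} of Ramsey theory say that a dense subset of a large
metric space contains a scaled copy of a smaller space of the same kind. For paths
this is Szemer\'edi's theorem \cite{Sze75}, and for binary trees it is due to
Furstenberg--Weiss \cite{FW03}. The size needed can drop sharply once a little
distortion is tolerated; see Dumitrescu \cite{Dum11} and R\"odl--Sales \cite{RS22}.
Karamanlis--Kravaris \cite{KK26} took up the corresponding problem for the Hamming
cube $Q_N=\{0,1\}^N$:
\textbf{from which dimension on must a set of density $\delta$ contain a metric copy
of $Q_k$?} The purpose of this paper is to give a short proof of their main theorem.

Suppose that $\varepsilon\geq0$, $r>0$, and that $f:Q_k\to Q_N$ satisfies
\[
r\|\alpha-\beta\|_1\leq\|f(\alpha)-f(\beta)\|_1\leq(1+\varepsilon)r\|\alpha-\beta\|_1
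\qquad\text{for all }\alpha,\beta\in Q_k.
\]
Then $f$ is \textbf{$(1+\varepsilon)$-bi-Lipschitz}. If $\varepsilon=0$, it is
\textbf{undistorted} with \textbf{rescaling} $r$. As in \cite{KK26}:

\smallskip
\noindent-- $\Emb(1+\varepsilon,\delta,k)$ is the least $N$ for which each
$\D\subset Q_N$ with $|\D|\geq\delta2^N$ contains the image of $Q_k$ under a
$(1+\varepsilon)$-bi-Lipschitz map.

\noindent-- $\Emb^{\leq R}(1,\delta,k)$ is defined likewise, using undistorted maps
of rescaling at most $R$.

\smallskip
We prove \cite[Theorem 1.1]{KK26} in the following explicit form, where $\log=\log_2$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\in\mathbb N$, $0<\delta<1$, $0<\varepsilon\leq1/2$ and $R\geq2$. Then
\begin{gather}
k+\lfloor\log(1/\delta)\rfloor\leq\Emb(1+\varepsilon,\delta,k)
 \leq18\,\varepsilon^{-2}k^2\bigl(k+\log(1/\delta)\bigr),\label{eq:1}\\
\frac{2^k-1}{\log(6k+6)}\,\log(1/\delta)\leq\Emb(1,\delta,k)
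 \leq(2/\delta)^{2^k},\label{eq:2}\\
\tfrac13\,(1/\delta)^{(2^k-1)/(Rk)}\leq\Emb^{\leq R}(1,\delta,k)
 \leq(2/\delta)^{2^k}.\label{eq:3}
\end{gather}
\end{theorem}

\begin{remark}[Recovering the asymptotic statement]\label{rem:form}
The lower bounds in \eqref{eq:2} and \eqref{eq:3} give the bounds
$e^{\Omega(k)}\log(1/\delta)$ and $\exp(e^{\Omega_R(k)}\log(1/\delta))$ of
\cite{KK26}. Here $e^{\Omega(k)}$ allows a constant factor in front, and the
$\frac13$ is absorbed because $3N\leq N^3$ for $N\geq2$. For $\delta$ bounded away
from $1$, our upper bounds are $O(\varepsilon^{-2}k^3\log(1/\delta))$ and
$\exp(e^{O(k)}\log(1/\delta))$, as in \cite{KK26}.

This proviso on $\delta$ and the integer part in \eqref{eq:1} are not displayed in
\cite{KK26}, but both are needed. Indeed, all three numbers equal $k$ once
$\delta>1-2^{-k}$, whereas $\log(1/\delta)$ is positive and tends to $0$ as
$\delta\to1$.
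\end{remark}

\subsection{Comparison with the original proof}
The only earlier proof known to us is that of \cite{KK26}, which treats $Q_N$ as a
product and studies the sections of $\D$. \textbf{We treat $Q_N$ as a group and study
translates, which, unlike sections, all have the same density.}

\smallskip
\noindent-- For bounded rescaling, \cite{KK26} finds suitable sections through a tail
bound, a choice of layer and a double counting argument, and then applies a second
moment inequality. We keep only the last step. The result is a version of
Szemer\'edi's cube lemma \cite{Sze69}; compare also Erd\H{o}s \cite{Erd64}.

\noindent-- The $(1+\varepsilon)$-distorted case is the longest part of the original
proof. There, Harper's inequality shows that a neighborhood of $\D$ is large, an
approximate cube is built inside it by an induction which counts roughly balanced
pairs, and the vertices are moved into $\D$. We keep the idea of moving the vertices,
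but \textit{no cube has to be built}: any fixed cube has a translate close to $\D$.
This removes the induction, its density thresholds and the block error, and an
elementary exponential moment takes the place of Harper's inequality. Combining
concentration with a random isometry is the idea of Milman's proof of Dvoretzky's
theorem \cite{Mil71}; see also Gromov--Milman \cite{GM83}.

\noindent-- For the lower bounds, \cite{KK26} shows that a random set can be dense and
free of copies at the same time. This takes two arguments, using the Chernoff bound
and the Lov\'asz local lemma. We use the same description and count of the copies,
but we let a few copies appear and then delete them, as in Spencer \cite{Spe72}. One
expectation then gives both bounds.

\smallskip
These references record where the ideas come from. Every lemma we use is proved below.

\subsection{A single exponential bound for undistorted copies}
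The two sides of \eqref{eq:2} are an exponential apart, and
\cite[Conjecture 10.1]{KK26} predicts that the lower one has the right form. Exchanging
one lemma in our proof confirms this (with the proviso on $\delta$ from
Remark \ref{rem:form}).

\begin{theorem}[Undistorted copies of arbitrary rescaling]\label{thm:conj}
For all $k\in\mathbb N$ and $0<\delta<1$,
\[
\Emb(1,\delta,k)\leq(k+24)\,2^k\log(2/\delta).
\]
\end{theorem}

\subsection{Paper organization}
After fixing notation in Section \ref{sec:notation}, we prove the upper bounds of
Theorem \ref{thm:main} in Sections \ref{sec:bounded} and \ref{sec:distorted}, and the
lower bounds in Section \ref{sec:lower}. These three sections are independent of one
another and make up the whole proof. Section \ref{sec:conj} is the supplement
containing Theorem \ref{thm:conj}, and Section \ref{sec:questions} records two
questions.

\section{\textbf{Notation and conventions}}\label{sec:notation}

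Points of $Q_N$ are regarded as subsets of $[N]=\{1,\dots,N\}$, and $x+y$ is their
symmetric difference, so that $\|x-y\|_1=|x+y|$. We write $\mu$ for normalized
counting measure, and $\E g$ for the mean of a function $g$ on a cube. Translations
preserve both $\mu$ and the metric.

Given $b\in Q_N$ and pairwise disjoint sets $v_1,\dots,v_k\subset[N]$ of a common size
$r\geq1$, the \textbf{block map} with \textbf{base} $b$ and \textbf{blocks}
$v_1,\dots,v_k$ is
\[
f:Q_k\to Q_N,\qquad f(\alpha)=b+\sum_{i\in\alpha}v_i.
\]
It is undistorted with rescaling $r$, since $f(\alpha)+f(\beta)$ is a union of
$|\alpha+\beta|$ blocks.

\section{\textbf{Upper bound for undistorted copies of bounded rescaling}}
\label{sec:bounded}

We choose blocks of size $2$ one at a time, and keep track of the set of bases which
are still available. Each choice intersects this set with a translate of itself. The
following lemma, whose computation is that of \cite[Lemma 3.2]{KK26}, controls the
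loss in density.

\begin{lemma}[Choosing one block]\label{lem:pair}
Let $\A\subset Q_N$ have $\mu(\A)=a>0$, and let $J\subset[N]$.
\\\textbf{If} $|J|\geq2/a$, \textbf{then} some $v\subset J$ with $|v|=2$ satisfies
$\mu(\A\cap(\A+v))\geq a^2/2$.
\end{lemma}

\begin{proof}
Put $m=|J|$ and $h=\sum_{i\in J}\mathbf 1_{\A+\{i\}}$, so that $\E h=ma\geq2$. Summing
over ordered pairs of distinct $i,j\in J$ and using translation invariance, we get
\[
\sum_{i\neq j}\mu\bigl(\A\cap(\A+\{i,j\})\bigr)=\E[h^2]-\E h\geq(ma)^2-ma
\geq m^2a^2/2.
\]
The sum has fewer than $m^2$ terms, so one of them is at least $a^2/2$.
\end{proof}

\begin{proof}[Proof of the upper bounds in \eqref{eq:2} and \eqref{eq:3}]
Put $y=(2/\delta)^{2^{k-1}}$ and $N=\lceil y\rceil+2(k-1)$. As $y\geq2k$, we have
$N\leq2y\leq y^2=(2/\delta)^{2^k}$. Let $\D_0=\D\subset Q_N$ have $\mu(\D)\geq\delta$.
We choose disjoint pairs $v_1,\dots,v_k\subset[N]$ so that the sets
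$\D_j=\D_{j-1}\cap(\D_{j-1}+v_j)$ are nonempty and
\begin{equation}\label{eq:iterate}
2/\mu(\D_j)\leq(2/\delta)^{2^j}.
\end{equation}
This holds for $j=0$. After $j<k$ steps there are at least $y\geq2/\mu(\D_j)$ unused
coordinates. Among them, Lemma \ref{lem:pair} finds a pair $v_{j+1}$ with
$2/\mu(\D_{j+1})\leq(2/\mu(\D_j))^2$, as required.

By construction, $\D_j$ consists of those $b$ with $b+\sum_{i\in\alpha}v_i\in\D$ for
all $\alpha\subset[j]$. Hence any $b\in\D_k$ is the base of a block map $Q_k\to\D$ of
rescaling $2$.
\end{proof}

\section{\textbf{Upper bound for $(1+\varepsilon)$-distorted copies}}
\label{sec:distorted}

We fix a copy of $Q_k$ with rescaling $N/k$, translate it until all its vertices are
close to $\D$, and replace each vertex by a nearest point of $\D$. The translation
comes from the next lemma. Inequality \eqref{eq:mgf} in its proof is a standard form
of concentration of measure; compare \cite[Section 2.1]{Tal95}.

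\begin{lemma}[Every small set has a translate close to $\D$]\label{lem:translate}
Let $S,\D\subset Q_N$ be nonempty, let $0<\delta<1$, and put
$t=\sqrt{N\ln(|S|/\delta)}$.
\\\textbf{If} $\mu(\D)\geq\delta$, \textbf{then} some $b\in Q_N$ satisfies
$\dist(b+s,\D)\leq t$ for all $s\in S$.
\end{lemma}

\begin{proof}
For every $1$-Lipschitz $g:Q_N\to\mathbb R$ and every $\lambda>0$,
\begin{equation}\label{eq:mgf}
\E e^{\lambda g}\cdot\E e^{-\lambda g}\leq e^{\lambda^2N/4}.
\end{equation}
Indeed, $\bar g(x)=\frac12(g(x,0)+g(x,1))$ is $1$-Lipschitz on $Q_{N-1}$, and the two
values $g(x,0),g(x,1)$ have the form $\bar g(x)\pm u$ with $|u|\leq\frac12$. Thus
$\E e^{\pm\lambda g}\leq\cosh(\lambda/2)\,\E e^{\pm\lambda\bar g}$. Since
$\cosh(\lambda/2)\leq e^{\lambda^2/8}$, inequality \eqref{eq:mgf} follows by induction
from the trivial case $N=0$.

Now take $g=\dist(\cdot,\D)$ and $\lambda=2t/N$. As $g$ vanishes on $\D$, we have
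$\E e^{-\lambda g}\geq\delta$. Averaging over $b\in Q_N$ gives
\[
\E_b\sum_{s\in S}e^{\lambda g(b+s)}=|S|\,\E e^{\lambda g}
\leq\frac{|S|}{\delta}\,e^{\lambda^2N/4}=e^{2t^2/N}=e^{\lambda t}.
\]
So for some $b$ the sum, and with it each of its terms, is at most $e^{\lambda t}$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:1}]
Put $X=\varepsilon^{-2}k(k+\log(1/\delta))$, $n=\lfloor18X\rfloor$ and $N=kn$. Then $N$
is at most the claimed bound, and $n\geq25X\ln2$ because $X\geq4$. Let $\D\subset Q_N$
have $\mu(\D)\geq\delta$.

Split $[N]$ into $k$ blocks of size $n$, and let $\varphi:Q_k\to Q_N$ be a block map
with these blocks. Lemma \ref{lem:translate} for $S=\varphi(Q_k)$ gives $b\in Q_N$ and
points $f(\alpha)\in\D$ whose distance from $b+\varphi(\alpha)$ is at most
\[
\sqrt{kn\ln(2^k/\delta)}=\varepsilon\sqrt{nX\ln2}\leq\varepsilon n/5.
\]
For $\alpha\neq\beta$, the triangle inequality yields
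\[
\Bigl|\,\|f(\alpha)-f(\beta)\|_1-n\|\alpha-\beta\|_1\Bigr|\leq\frac{2\varepsilon}{5}\,n
\leq\frac{2\varepsilon}{5}\,n\|\alpha-\beta\|_1.
\]
As $(5+2\varepsilon)/(5-2\varepsilon)\leq1+\varepsilon$ for $\varepsilon\leq1/2$, the
map $f:Q_k\to\D$ is $(1+\varepsilon)$-bi-Lipschitz.
\end{proof}

\section{\textbf{Lower bounds}}\label{sec:lower}

There are few undistorted copies of $Q_k$, and any small family of large sets is
avoided by some dense set. The first of these facts rests on
\cite[Proposition 5.1]{KK26}, for which we give a proof by polarization.

\begin{lemma}[Rigidity]\label{lem:rigid}
Every undistorted map $f:Q_k\to Q_N$ is a block map.
\end{lemma}

\begin{proof}
Let $r$ be the rescaling. After a translation, $f(\emptyset)=\emptyset$, and so
$|f(\alpha)|=r|\alpha|$. The identity $2|x\cap y|=|x|+|y|-|x+y|$ then gives
$|f(\alpha)\cap f(\beta)|=r|\alpha\cap\beta|$. Hence the sets $v_i=f(\{i\})$ are
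disjoint and of size $r$, and $v_i\subset f(\alpha)$ whenever $i\in\alpha$. Comparing
sizes, $f(\alpha)=\bigcup_{i\in\alpha}v_i$.
\end{proof}

\begin{lemma}[Deletion]\label{lem:delete}
Let $K\geq2$ and $M\geq1$. Let $\F$ be a family of at most $M2^N$ subsets of $Q_N$,
each of size $K$.
\\\textbf{If} every $\D\subset Q_N$ with $\mu(\D)\geq\delta$ contains a member of $\F$,
\textbf{then} $(1/\delta)^{K-1}<eKM$.
\end{lemma}

\begin{proof}
Select the points of $Q_N$ independently with probability $p=(KM)^{-1/(K-1)}$, and
delete one point from each member of $\F$ that was selected entirely. What remains
contains no member of $\F$, so its density is less than $\delta$. Its expected density
is at least $p-Mp^K=(1-1/K)p$. Therefore
$(1/\delta)^{K-1}<(1+\frac1{K-1})^{K-1}KM<eKM$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
If $N<k+\lfloor\log(1/\delta)\rfloor$, then $\lceil\delta2^N\rceil\leq2^{k-1}$, and a
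set of this size contains no injective image of $Q_k$. This gives \eqref{eq:1}.

For the other two bounds, apply Lemma \ref{lem:delete} to the images of the relevant
undistorted maps. Here $K=2^k$, so $eK\leq6^k$. There are $2^N$ bases, so by
Lemma \ref{lem:rigid} we may take for $M$ any upper bound on the number of choices of
$(v_1,\dots,v_k)$.

Let $N=\Emb(1,\delta,k)$, which is at least $k$. A coordinate lies in one of the $k$
blocks or in none, so we may take $M=(k+1)^N$. We obtain
$(1/\delta)^{2^k-1}<(6k+6)^N$, which gives \eqref{eq:2}.

Let $N=\Emb^{\leq R}(1,\delta,k)$. Each block is the set of entries of a sequence in
$[N]^{\lfloor R\rfloor}$, so we may take $M=N^{Rk}$. As $R\geq2$, we obtain
$(1/\delta)^{2^k-1}<(3N)^{Rk}$, which gives \eqref{eq:3}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{\textbf{Upper bound for undistorted copies of arbitrary rescaling}}
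\label{sec:conj}

Lemma \ref{lem:pair} needs about $1/a$ unused coordinates. To prove
Theorem \ref{thm:conj}, we show that about $\log(1/a)$ suffice if the blocks may be
larger. This is a density statement in the spirit of the forbidden distance theorem of
Frankl--R\"odl \cite{FR87}. A density version of that theorem is due to
Benabbas--Hatami--Magen \cite{BHM12}; see \cite[Appendix A]{Far26} for a proof. We
follow the usual eigenvalue method for distance graphs of the cube (see, e.g.,
\cite{BBLPS}). The numbers $E_j$ below are normalized values of Krawtchouk polynomials,
and the estimate we need follows from their classical three-term recurrence.

\begin{lemma}[Negative eigenvalues are small]\label{lem:kraw}
Let $\sigma_1,\dots,\sigma_m\in\{-1,1\}$, and let $E_j$ be the mean of
$\prod_{i\in v}\sigma_i$ over all $v\subset[m]$ with $|v|=j$.
\\\textbf{If} $r\geq2$ is even and $m\geq25r$, \textbf{then} $E_r\geq-2^{-r}$.
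\end{lemma}

\begin{proof}
Reversing all signs leaves $E_r$ unchanged, so we may assume $E_1\geq0$. Note that
$E_0=1$. Multiply the product over a random $j$-set by $\sigma_i$, where $i\in[m]$ is
uniform and independent of the set. This cancels a factor with probability $j/m$, and
adds a new factor otherwise. Hence
\[
\Bigl(1-\frac jm\Bigr)E_{j+1}=E_1E_j-\frac jm\,E_{j-1}
\qquad\text{for }1\leq j<r,
\]
and in this range $j/m\leq1/25$.

\textbf{Case 1: $E_1\geq2/5$.} We claim that $E_j\geq E_{j-1}/5>0$ for $1\leq j\leq r$.
This holds for $j=1$. If it holds for some $j<r$, then the right side of the
recurrence is at least $\frac25E_j-\frac5{25}E_j=E_j/5>0$, so $E_{j+1}\geq E_j/5$. In
particular $E_r>0$.

\textbf{Case 2: $E_1<2/5$.} We claim that $|E_j|\leq2^{-j}$ for $0\leq j\leq r$. This
holds for $j=0,1$, and inductively
$|E_{j+1}|\leq\frac{25}{24}\bigl(\frac25+\frac2{25}\bigr)2^{-j}=2^{-j-1}$.
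\end{proof}

\begin{lemma}[Choosing one large block]\label{lem:block}
Let $\A\subset Q_N$ have $\mu(\A)=a>0$, let $J\subset[N]$, and let $r\geq2$ be even.
\\\textbf{If} $2^r\geq2/a$ and $|J|\geq25r$, \textbf{then} some $v\subset J$ with
$|v|=r$ satisfies $\mu(\A\cap(\A+v))\geq a^2/2$.
\end{lemma}

\begin{proof}
Expand $\mathbf 1_\A=\sum_{T\subset[N]}c_T\chi_T$ in the orthonormal characters
$\chi_T(x)=(-1)^{|T\cap x|}$. Then $c_\emptyset=a$, and Parseval's identity gives
\[
\sum_Tc_T^2=a,\qquad\mu(\A\cap(\A+v))=\sum_Tc_T^2\,\chi_T(v).
\]
Average the second identity over all $v\subset J$ of size $r$. The term $T=\emptyset$
contributes $a^2$. By Lemma \ref{lem:kraw}, applied to the signs $\chi_T(\{i\})$ with
$i\in J$, every other $\chi_T(v)$ has mean at least $-2^{-r}$. So the average is at
least $a^2-2^{-r}a\geq a^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Again put $y=(2/\delta)^{2^{k-1}}$. As $\log y>1$, there is an even integer $r$ with
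$\log y\leq r\leq2\log y=2^k\log(2/\delta)$. Let $N=(k+24)r$, and let $\D\subset Q_N$
have $\mu(\D)\geq\delta$. Repeat the construction of Section \ref{sec:bounded} with
blocks of size $r$. After $j<k$ steps at least $25r$ coordinates are unused, and
$2/\mu(\D_j)\leq y\leq2^r$ by \eqref{eq:iterate}. Thus Lemma \ref{lem:block} supplies
the next block and maintains \eqref{eq:iterate}. Any point of $\D_k$ is the base of a
block map $Q_k\to\D$.
\end{proof}

\section{\textbf{Questions for further study}}\label{sec:questions}

\begin{question}
For $\delta\leq1/2$, Theorems \ref{thm:main} and \ref{thm:conj} place the ratio of
$\Emb(1,\delta,k)$ to $2^k\log(1/\delta)$ between constant multiples of $1/\log(k+1)$
and $k$. What is its order of magnitude?
\end{question}

\begin{question}
For fixed $\varepsilon>0$ and $\delta$, \cite[Conjecture 10.2]{KK26} predicts that
$\Emb(1+\varepsilon,\delta,k)=k^{1+o(1)}$. In Section \ref{sec:distorted} each vertex
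is moved into $\D$ without regard to its neighbors. Can the exponent $3$ be lowered by
moving adjacent vertices in nearly the same way?
\end{question}

\end{document}
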